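\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\spn}{\operatorname{span}}

\title{Optimal comparison geometry of quasihyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal Hessian comparison inequality for the quasihyperbolic distance in dimensions at least three. It strengthens the $\CAT(2)$ theorem of Ikonen and Pandey and holds in every Hilbert space.

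This determines the best constants in all five of V\"ais\"al\"a's conjectures in $\R^n$, $n\geq3$. The uniqueness, prolongation, and local geodesic constants equal $2\lambda\approx2.3994$, where $\lambda\tanh\lambda=1$. The quasihyperbolic convexity constant is an explicit number $\mu\approx1.1395$, and the Euclidean convexity constant is $1$. In particular, geodesics shorter than $\pi$ need not be unique, which answers a question of Kl\'en.

In infinite dimensions, $2\lambda$ is also the exact threshold for the existence of geodesics. There the prolongation conjecture is false, while the other four hold with the same constants.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and main results}
Let $E$ be a real Hilbert space with $2\leq\dim E\leq\infty$, let $\Omega\subsetneq E$ be a domain, and put $\delta_\Omega(x)=\dist(x,E\setminus\Omega)$ for $x\in E$. The \emph{quasihyperbolic distance} $k_\Omega(x,y)$ of Gehring and Palka \cite{GP} is the infimum of
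\[
\int_\gamma\frac{ds}{\delta_\Omega}
\]
over the rectifiable curves $\gamma$ from $x$ to $y$ in $\Omega$. A curve attaining the infimum is a \emph{quasihyperbolic geodesic}. Geodesics always exist in finite dimensions \cite{GO}, but not in general \cite[3.5]{V99}.

The following conjectures go back to V\"ais\"al\"a \cite{V09}; we use the list in \cite{IP}. Each asks for a positive constant that works in every domain.

\medskip
\textit{Uniqueness conjecture.} Points at distance less than $c_U$ are joined by only one geodesic.

\medskip
\textit{Prolongation conjecture.} Each geodesic shorter than $c_P$ is an initial part of a geodesic of length $c_P$.

\medskip
\textit{Local geodesic conjecture.} Local geodesics of length at most $c_{LG}$ are geodesics.

\medskip
\textit{Quasihyperbolic convexity conjecture.} For $r<c_{QH}$, the ball $B_{k_\Omega}(p,r)$ contains every geodesic between two of its points.

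\medskip
In the plane, the best constants are $\pi,\pi,\pi$, and $\pi/2$, by work of V\"ais\"al\"a \cite{V09}, Luiro \cite{Lu}, and Herron \cite{He}. In $\R^n$, Luiro's preprint gives $c_U=1/50$. Recently, Ikonen and Pandey \cite{IP} proved that all quasihyperbolic domains in $\R^n$ are $\CAT(2)$. They deduced the four conjectures with
\[
c_U=c_P=c_{LG}=D_2:=\pi/\sqrt2\approx2.2214,\qquad c_{QH}=D_2/2\approx1.1107 .
\]
They also showed that the curvature bound $2$ cannot be lowered when $n\geq3$. Better constants therefore cannot come from a smaller Alexandrov curvature bound.

Our starting point is that the curvature cannot stay near $2$ along a geodesic. The correct model is Hamilton's cigar $(\R^2,|dx|^2/(1+|x|^2))$ \cite{Ha} rather than a sphere. Let $\lambda>0$ solve $\lambda\tanh\lambda=1$, and set
\[
D_*=2\lambda=2.39935\ldots
\]
For $\alpha\in[-1,1]$ and $0<r<D_*$, define
\begin{gather*}
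w_\alpha(t)=\frac{\alpha+\tanh t}{1+\alpha\tanh t},\qquad
j_\alpha(t)=(1+\alpha t)\,w_\alpha(t)-\alpha,\\
m(r)=\min_{|\alpha|\leq1}\frac{j_\alpha'(r)}{j_\alpha(r)} .
\end{gather*}
For $|\alpha|<1$, the $j_\alpha$ are Jacobi fields along a line through the tip of the cigar. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a proper subdomain of a Hilbert space.
\begin{enumerate}
\item Any two points with $k_\Omega(x,y)\leq D_*$ are joined by exactly one geodesic, and it depends continuously on $x$ and $y$.
\item If $c$ is a unit-speed local geodesic in $B_{k_\Omega}(p,D_*)\setminus\{p\}$, then $\varphi(t)=k_\Omega(p,c(t))$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:main}
\varphi''\geq m(\varphi)\,\bigl(1-(\varphi')^2\bigr).
\end{equation}
\item $(\Omega,k_\Omega)$ is $\CAT(2)$.
\end{enumerate}
\end{theorem}

The $\CAT(2)$ condition gives \eqref{eq:main} only for $\varphi<D_2$, and with $\sqrt2\cot(\sqrt2\,r)$ in place of $m(r)$. The function $m$ is strictly larger at every such radius. We denote its first zero by $\mu$. Lemma~\ref{lem:model} shows that $D_2/2<\mu\leq\lambda$; numerically, $\mu\approx1.1395$.

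\begin{theorem}\label{thm:conjectures}
In every Hilbert space, one may take $c_U=c_{LG}=D_*$ and $c_{QH}=\mu$. In finite dimensions, one may also take $c_P=D_*$.
\end{theorem}

The twice-punctured space, used in \cite{IP} to show that the bound $2$ is attained, is extremal for all of these statements.

\begin{theorem}\label{thm:sharp}
Let $\dim E\geq3$ and $\Omega=E\setminus\{-e_1,e_1\}$, where $|e_1|=1$. In this domain, the respective conjecture fails if $c_U$, $c_P$, or $c_{LG}$ exceeds $D_*$, or if $c_{QH}>\mu$. Moreover, \eqref{eq:main} fails if $m$ is replaced by a continuous function that exceeds $m$ at some point.
\end{theorem}

Kl\'en asked at the end of \cite{Kl} whether geodesics shorter than $\pi$ are always unique. By Theorem~\ref{thm:sharp}, the answer is no in every dimension $n\geq3$.

The bound $D_*$ for existence in Theorem~\ref{thm:main} and the dimension restriction in Theorem~\ref{thm:conjectures} are both necessary.

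\begin{theorem}\label{thm:infinite}
Every infinite-dimensional Hilbert space contains
\begin{enumerate}
\item a domain with pairs of points, at distances arbitrarily close to $D_*$, that no geodesic joins;
\item a convex domain with arbitrarily short geodesics that have no prolongation.
\end{enumerate}
\end{theorem}

We turn to the shape of balls. For $E=\R^n$ and the radius $D_2$, the next result is \cite[Theorem~1.8]{IP}. Let $S_E$ be the unit sphere of $E$.

\begin{theorem}\label{thm:spheres}
For every $p\in\Omega$, the map
\[
\Psi\colon B_{k_\Omega}(p,D_*)\setminus\{p\}\to(0,D_*)\times S_E,\qquad
\Psi(x)=\Bigl(k_\Omega(p,x),\frac{x-p}{|x-p|}\Bigr),
\]
is a $\mathcal C^{1,\frac12}_{\mathrm{loc}}$-diffeomorphism.
\end{theorem}

Both the radius and the exponent are optimal in $\R^n$, $n\geq3$; see Remark~\ref{rem:spheres}. The last conjecture from \cite{V09} concerns convexity in the linear sense.

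\medskip
\textit{Convexity conjecture.} Closed quasihyperbolic balls of radius less than $c_C$ are strictly convex.

\medskip
Kl\'en \cite{Kl} showed that balls of radius $r>1$ in a punctured space are not convex, and V\"ais\"al\"a \cite{V09} obtained $c_C=1$ in the plane. In $\R^n$, the known constants were $1/100$ \cite{Lu} and $\arctan(\sqrt2)/\sqrt2\approx0.6755$ \cite[Theorem~1.9]{IP}. We obtain the full range.

\begin{theorem}\label{thm:convex}
In every proper subdomain of a Hilbert space, $\overline B_{k_\Omega}(p,r)$ is strictly convex for $0<r\leq1$.
\end{theorem}

\subsection{Outline of the manuscript}
The general scheme comes from \cite{IP}: smooth the density, bound the curvature and the injectivity radius, and pass to the limit. The semiconcavity of $\delta_\Omega$, on which our estimates rest, was already a basic tool in \cite{Lu}.

Section~\ref{sec:prelim} records two differential inequalities along geodesics and solves the model equation. In Section~\ref{sec:smooth}, we compare each geodesic of a smooth density with a suitably translated line in the cigar. We obtain the injectivity radius from a radial estimate that refines those of \cite[Theorem~3.11]{V07} and \cite[Section~6.3]{IP}. We then prove a dimension-free stability estimate for geodesics. It takes the place of compactness in Section~\ref{sec:main}, where Theorem~\ref{thm:main} is proved. Section~\ref{sec:consequences} contains the proofs of Theorems~\ref{thm:conjectures}, \ref{thm:spheres}, and \ref{thm:convex}. Section~\ref{sec:examples} contains those of Theorems~\ref{thm:sharp} and \ref{thm:infinite}.

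\section{Preliminaries}\label{sec:prelim}

\subsection{Basic estimates on the quasihyperbolic metric}
We abbreviate $\delta=\delta_\Omega$ and $k=k_\Omega$. The function $\delta$ is $1$-Lipschitz, which gives the standard estimates (see \cite{GP})
\begin{equation}\label{eq:basic}
\begin{gathered}
\Bigl|\log\frac{\delta(x)}{\delta(y)}\Bigr|\leq k(x,y),\qquad |x-y|\leq(e^{k(x,y)}-1)\,\delta(x),\\
k(x,y)\leq\frac{2|x-y|}{\delta(x)}\quad\text{if }|x-y|\leq\frac{\delta(x)}2 .
\end{gathered}
\end{equation}
Hence $(\Omega,k)$ is a complete length space. As Asplund observed \cite{As}, $\delta(x)^2-|x|^2$ is concave on $E$, being an infimum of affine functions.

\subsection{Admissible densities}
\begin{definition}
Let $F$ be a Euclidean space with $2\leq\dim F<\infty$. A smooth function $\sigma\colon F\to(0,\infty)$ is \emph{admissible} if $|\nabla\sigma|\leq1$ and $\sigma(x)^2-|x|^2$ is concave.
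\end{definition}

Let $g=\sigma^{-2}g_{\mathrm{euc}}$, and let $d$ be its distance. The estimates \eqref{eq:basic} hold for $\sigma$ and $d$, so $g$ is complete. Norms, gradients, and Hessians without a subscript are Euclidean. A $g$-geodesic is meant in the Riemannian sense. For a unit-speed $g$-geodesic $\gamma\colon\R\to F$, we write
\[
T=\frac{\gamma'}{|\gamma'|},\qquad \kappa=|T'|,\qquad w=(\log\sigma\circ\gamma)' .
\]

\begin{lemma}\label{lem:geodesic}
Along $\gamma$, we have
\begin{equation}\label{eq:w}
w^2+\kappa^2\leq1\quad\text{and}\quad w'\leq1-w^2-\kappa^2 .
\end{equation}
Every plane containing $\gamma'$ has sectional curvature
\begin{equation}\label{eq:K}
K\leq1+w'-w^2\leq2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\nabla\sigma(\gamma)$. Then $\gamma'=\sigma T$ and $w=\langle\xi,T\rangle$, and the geodesic equation reads $T'=-\xi+wT$. Thus $w^2+\kappa^2=|\xi|^2\leq1$ and
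\[
w'=\sigma\Hess\sigma(T,T)-\kappa^2 .
\]
Concavity says that $\sigma\Hess\sigma(X,X)\leq1-\langle\xi,X\rangle^2$ for unit vectors $X$. The choice $X=T$ gives \eqref{eq:w}. For a unit vector $N\perp T$, the conformal change formula \cite[Theorem~7.30]{Lee} gives
\begin{align*}
K(T,N)&=\sigma\Hess\sigma(T,T)+\sigma\Hess\sigma(N,N)-|\xi|^2\\
&\leq(w'+\kappa^2)+1-(w^2+\kappa^2).\qedhere
\end{align*}
\end{proof}

\subsection{The model equation}
The functions $w_\alpha$, $|\alpha|\leq1$, are exactly the solutions of $w'=1-w^2$ with values in $[-1,1]$. Let $q_\alpha(t)=\cosh t+\alpha\sinh t$, so that $w_\alpha=q_\alpha'/q_\alpha$, and put
\begin{equation}\label{eq:Valpha}
V_\alpha(t)=q_\alpha(t) j_\alpha(t)=\sinh t+\alpha t\sinh t+\alpha^2(t\cosh t-\sinh t).
\end{equation}
Differentiation gives
\begin{equation}\label{eq:model}
\begin{gathered}
V_\alpha'=(1+\alpha t)q_\alpha,\qquad V_\alpha''-2w_\alpha V_\alpha'+V_\alpha=0,\\
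j_\alpha''+2(1-w_\alpha^2)j_\alpha=0 .
\end{gathered}
\end{equation}
Both $V_\alpha$ and $j_\alpha$ vanish at $0$ with derivative $1$.

\begin{lemma}\label{lem:model}
Each $V_\alpha$ is positive on $(0,D_*)$. The function $m$ is continuous on $(0,D_*)$, and $m(r)>\sqrt2\cot(\sqrt2\,r)$ for $r<D_2$. It has a first zero $\mu$, and $D_2/2<\mu\leq\lambda$.
\end{lemma}

\begin{proof}
For $t=2s$, the discriminant of \eqref{eq:Valpha} as a quadratic in $\alpha$ is
\[
\sinh^2t\,(t^2+4-4t\coth t)=4\sinh^2t\,(s-\tanh s)(s-\coth s).
\]
It is negative for $0<s<\lambda$. This proves positivity, and continuity of $m$ follows. The lower bound for $m$ is Sturm comparison applied to the last equation in \eqref{eq:model}, since $w_\alpha$ has at most one zero. Finally, $j_\alpha'=\alpha w_\alpha+(1+\alpha t)(1-w_\alpha^2)$ vanishes at $t=\lambda$ when $\alpha=-1/\lambda=-\tanh\lambda$. So $m(\lambda)\leq0$.
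\end{proof}

We also note that $D_*<12/5$, because $1.2\tanh1.2=1.0003\ldots>1$.

\section{The geometry of admissible densities}\label{sec:smooth}

In this section, $\sigma$ is admissible, $p\in F$, and $f=d(p,\cdot)$. All constants are independent of $\sigma$, $p$, and $\dim F$. We prove the following two results.

\begin{theorem}\label{thm:smooth}
The injectivity radius of $g$ is at least $D_*$, and $(F,d)$ is $\CAT(2)$. On $\{0<f<D_*\}$,
\begin{equation}\label{eq:hess}
\Hess_gf\geq m(f)\,(g-df\otimes df).
\end{equation}
For each $a\in(0,D_*)$, there is $b_a>0$ such that
\begin{equation}\label{eq:radial}
\langle\nabla f(x),x-p\rangle\geq b_a\quad\text{if }a\leq f(x)<D_* .
\end{equation}
\end{theorem}

\begin{proposition}[Stability of geodesics]\label{prop:stability}
There is a universal function $\omega$, with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$, such that the following holds. If $L=d(p,x)\leq D_*+\varepsilon$ and $0\leq t\leq L$, then
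\[
\overline B_d(p,t+\varepsilon)\cap\overline B_d(x,L-t+\varepsilon)
\]
has $d$-diameter at most $\omega(\varepsilon)$.
\end{proposition}

\subsection{Comparison with the cigar}
Fix a unit-speed $g$-geodesic $\gamma$ with $\gamma(0)=p$. Define $V$ and $H$ by
\[
V''-2wV'+V=0,\quad V(0)=0,\quad V'(0)=1,\qquad H=\frac{V'}V-w .
\]
Since $|w|\leq1$, the functions $V,V',V''$ are universally bounded on $[0,3]$.

\begin{lemma}\label{lem:ode}
The following statements hold.
\begin{enumerate}
\item $V>0$ and $H\geq m$ on $(0,D_*)$.
\item For each $\eta>0$, there is $M_\eta\geq0$ such that $H\geq-M_\eta$ on $(0,r]$ whenever $r<D_*$ and $\int_0^r\kappa^2\,dt\geq\eta$.
\item $V'(t)/V(t)\geq1/t-1$ on $(0,1]$, and $e\,V'(1)\geq2\int_0^1(1+w)\,t(1-t)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\alpha$, the Wronskian $W=q_\alpha^{-2}(V'V_\alpha-VV_\alpha')$ satisfies
\begin{equation}\label{eq:wronskian}
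W(0)=0,\qquad W'=2q_\alpha^{-2}\,(w-w_\alpha)\,V'\,V_\alpha .
\end{equation}

(1) Let $r<D_*$ be such that $V>0$ on $(0,r)$. At a zero of $V'$ in $(0,r)$, we have $V''=-V<0$, so there is at most one such zero. Call it $t_0$, and put $t_0=r$ if there is none. Choose $\alpha$ with $w_\alpha(t_0)=w(t_0)$. Since $w'\leq1-w^2$, we have $w\geq w_\alpha$ before $t_0$ and $w\leq w_\alpha$ after $t_0$. Therefore
\[
(w-w_\alpha)V'\geq0\ \text{ on }[0,r],\qquad w(r)\leq w_\alpha(r).
\]
By \eqref{eq:wronskian}, $W$ is nonnegative and nondecreasing on $[0,r]$. Thus $V/V_\alpha$ is nondecreasing, and $V\geq V_\alpha>0$ on $(0,r]$. In particular, $V$ has no first zero in $(0,D_*)$. Moreover,
\[
H(r)\geq\frac{V_\alpha'(r)}{V_\alpha(r)}-w_\alpha(r)=\frac{j_\alpha'(r)}{j_\alpha(r)}\geq m(r).
\]

(2) Suppose the claim fails. Then there are admissible densities, geodesics, and times $t_n<D_*$ with $\int_0^{D_*}\kappa_n^2\,dt\geq\eta$ and $H_n(t_n)\to-\infty$. By (1), $t_n\to D_*$. Since $V_n'$ is bounded, $V_n(t_n)\to0$. Choose $\alpha_n$ and $W_n$ as in (1) for $r=t_n$; we may assume $\alpha_n\to\alpha$. As $0<V_{\alpha_n}(t_n)\leq V_n(t_n)$, we get $W_n(t_n)\to0$. By monotonicity, $W_n\to0$ uniformly on $[0,t_n]$.

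By \eqref{eq:model}, $V_\alpha'$ has at most one zero. Let $I\subset(0,D_*)$ be a compact interval avoiding it. On $I$, the functions $V_n\geq V_{\alpha_n}$ are bounded away from zero, and $V_n'/V_n-V_{\alpha_n}'/V_{\alpha_n}\to0$ uniformly. Hence $|V_n'|$ is bounded away from zero on $I$ for large $n$. Now \eqref{eq:wronskian} gives $\int_I|w_n-w_{\alpha_n}|\,dt\to0$. So $w_n\to w_\alpha$ in $L^1(0,D_*)$, and $1-w_n^2-w_n'\to0$ in distributions. By \eqref{eq:w}, $\kappa_n^2\leq\min\{1,1-w_n^2-w_n'\}$. It follows that $\int_0^{D_*}\kappa_n^2\,dt\to0$, a contradiction.

(3) Take $\alpha=-1$, so that $w_\alpha=-1$, $q_\alpha=e^{-t}$, and $V_\alpha=te^{-t}$. Up to the first zero of $V'$, \eqref{eq:wronskian} gives $V'/V\geq1/t-1$ and $V\geq te^{-t}$. This zero is therefore not in $(0,1)$, and $V'\geq(1-t)e^{-t}$ on $[0,1]$. Insert this bound into \eqref{eq:wronskian} and use $W(1)=eV'(1)$.
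\end{proof}

The function $j=V\exp(-\int_0^tw)$ solves $j''+(1+w'-w^2)j=0$, and $j'/j=H$. Let $J\not\equiv0$ be a normal Jacobi field along $\gamma$ with $J(0)=0$. By \eqref{eq:K}, $|J|_g''\geq-(1+w'-w^2)|J|_g$ wherever $J\neq0$. So $|J|_g'\,j-|J|_g\,j'$ is nondecreasing as long as $J\neq0$ and $j>0$. Consequently, $J$ has no zero in $(0,D_*)$, and
\begin{equation}\label{eq:jacobi}
|J|_g'\geq H\,|J|_g\quad\text{on }(0,D_*).
\end{equation}

\subsection{The injectivity radius}
To exclude cut points that are not conjugate points, we use the following estimate. The corresponding argument in \cite[Section~6.3]{IP} reaches the length $2.28\ldots$, which is less than $D_*$.

\begin{lemma}\label{lem:radial}
For each $a\in(0,12/5]$, there is $b_a>0$ such that
\[
\langle\gamma(r)-\gamma(0),T(r)\rangle\geq b_a\,\sigma(\gamma(r))\quad\text{for }a\leq r\leq12/5 .
\]
\end{lemma}

\begin{proof}
Let $u(s)=\log\bigl(\sigma(\gamma(r-s))/\sigma(\gamma(r))\bigr)$, and let $\theta(s)\in[0,\pi]$ be the angle between $T(r-s)$ and $T(r)$. By \eqref{eq:w}, $(u,\theta)$ is a $1$-Lipschitz plane curve starting at the origin, and
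\[
\frac{\langle\gamma(r)-\gamma(0),T(r)\rangle}{\sigma(\gamma(r))}=\int_0^re^u\cos\theta\,ds .
\]
By the Arzel\`a--Ascoli theorem, it suffices to show that the integral is positive for every such plane curve and every $0<r\leq12/5$.

This is clear unless $\theta$ reaches $\pi/2$ at a first time $s_0\in[\pi/2,r]$. Subtract a constant from $u$ so that $u(s_0)=0$, and put $\ell=12/5-s_0\in[0,0.83]$. At $s=s_0+\tau$ with $\tau>0$, we have $u^2+(\theta-\pi/2)^2\leq\tau^2$. Hence
\[
-e^u\cos\theta\leq e^u\sqrt{\tau^2-u^2}\leq\tau e^{u-u^2/(2\tau^2)}\leq\tau e^{\tau^2/2},
\]
and the integral over $[s_0,r]$ is at least $-(e^{\ell^2/2}-1)$. Let $G$ be the integral over $[0,s_0]$. There $\cos\theta\geq0$, and $\cos\theta(s)\geq\cos s$ for $s\leq\pi/2$.

If $\ell\leq0.7$, we use $u(s)\geq s-s_0$ to get
\[
G\geq\tfrac12e^{-s_0}(e^{\pi/2}-1)>0.17e^\ell>0.4\,\ell\geq e^{\ell^2/2}-1 .
\]
The last inequality follows from convexity and $e^{0.245}<1.28$.

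If $\ell>0.7$, then $s_0<1.7$. For $s\leq s_0$, we have $\theta(s)\leq s$ and $|(u(s),\theta(s)-\pi/2)|\leq s_0-s$. The triangle inequality gives $u(s)^2+\pi^2/4\leq s_0^2$, so $|u(s)|<\log2$. Thus $G>1/2>e^{0.83^2/2}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $v\in S_F$ and $0<r<D_*$, let $X_r(v)=\exp_p(r\sigma(p)v)$. By \eqref{eq:jacobi} and the Gauss lemma, $X_r$ is an immersion with tangent hyperplane $T(r)^\perp$. By Lemma~\ref{lem:radial}, this hyperplane does not contain $X_r(v)-p$. Therefore
\[
\Theta_r=\frac{X_r-p}{|X_r-p|}\colon S_F\to S_F
\]
is a local diffeomorphism, hence a covering map. It tends to the identity as $r\to0$, so it has degree one and is a diffeomorphism.

Fix $\nu\in S_F$ and write $X_r(\Theta_r^{-1}(\nu))=p+\rho(r)\nu$. Differentiating and pairing with $T$ gives $\rho'\langle\nu,T\rangle=\sigma$. Thus $\rho$ is strictly increasing. It follows that $(r,v)\mapsto X_r(v)$ is injective, and the injectivity radius is at least $D_*$.

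A complete Riemannian manifold with $K\leq2$ and injectivity radius at least $D_2$ is $\CAT(2)$; see \cite[Theorem~9.30]{AKP} and \cite[Corollary~3.7]{IP}. Next, \eqref{eq:jacobi} and the identity $\Hess_gf(J,J)=|J|_g'\,|J|_g$ give
\begin{equation}\label{eq:hessH}
\Hess_gf\geq H(r)\,(g-df\otimes df)\quad\text{at }\gamma(r).
\end{equation}
Together with Lemma~\ref{lem:ode}(1), this proves \eqref{eq:hess}. Since $\nabla f=T/\sigma$, Lemma~\ref{lem:radial} gives \eqref{eq:radial}.
\end{proof}

\subsection{Stability of geodesics}
For $f(x)<D_*$, let $\gamma_x$ be the minimizing geodesic from $p$ to $x$. Proposition~\ref{prop:stability} follows from two lemmas. The second is needed only to reach the endpoint $D_*$.

\begin{lemma}\label{lem:short}
Let $R<D_*$. Let $c\colon[0,L]\to F$ be a piecewise smooth curve of unit $g$-speed with $c(0)=p$, $L\leq R$, and $f(c(L))\geq L-\varepsilon$. Then every point of $c$ is within $d$-distance $\varepsilon+C_R\sqrt\varepsilon$ of $\gamma_{c(L)}$.
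\end{lemma}

\begin{proof}
The function $\rho=f\circ c$ satisfies $t-\varepsilon\leq\rho(t)\leq t$. It is enough to consider $c(t_0)$ with $t_0>\varepsilon$. For $t\geq t_0$, let $P(t)$ be the point of $\gamma_{c(t)}$ at distance $t_0-\varepsilon$ from $p$. Then $d(c(t_0),P(t_0))\leq\varepsilon$ and $P(L)\in\gamma_{c(L)}$.

The vector $P'(t)$ and the component of $c'(t)$ normal to $\gamma_{c(t)}$ are values of the same normal Jacobi field vanishing at $p$. Since $m$ is bounded below on $(0,R]$, \eqref{eq:jacobi} gives $|P'|_g\leq C\sqrt{1-(\rho')^2}$ with $C=C(R)$. As $\int_0^L(1-\rho')\,dt\leq\varepsilon$, the Cauchy--Schwarz inequality bounds the length of $P$ by $C\sqrt{2R\varepsilon}$.
\end{proof}

\begin{lemma}\label{lem:uniform}
There is a universal nondecreasing function $\omega_1$, tending to $0$ at $0$, with the following property. For $x,y\in B_d(p,D_*)$, the Hausdorff $d$-distance between $\gamma_x$ and $\gamma_y$ is at most $\omega_1(d(x,y))$.
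\end{lemma}

\begin{proof}
After a dilation, $\sigma(p)=1$. By \eqref{eq:basic}, $d$ is comparable to the Euclidean distance on $B_d(p,3)$, with universal constants. Let $\varepsilon=|x-y|$ be small.

We first join $x$ to $y$ by a polygon $\beta$ in $B_d(p,D_*)$ of length at most $C\varepsilon$. If $f(x)\leq2$, take the segment. Otherwise, move $x$ and $y$ radially to their images under the homothety with centre $p$ and ratio $1-A\varepsilon$. By \eqref{eq:radial}, this decreases $f$ by at least $b_1A\varepsilon$. For a large universal $A$, the segment between the images lies in $B_d(p,D_*)$.

Fix $\eta>0$, and call $s$ \emph{bent} if $\int\kappa^2\,dt>\eta$ along $\gamma_{\beta(s)}$. Parametrize these geodesics on $[0,1]$. Their variation field is a Jacobi field with end values $0$ and $\beta'(s)$, and its tangential part is linear. For bent $s$, its norm is at most $e^{3M_\eta}|\beta'(s)|_g$, by Lemma~\ref{lem:ode}(2) and \eqref{eq:jacobi}. If $s$ is not bent, then $T$ varies by at most $\sqrt{3\eta}$, so $\gamma_{\beta(s)}$ is within Hausdorff distance $C\sqrt\eta$ of the segment $[p,\beta(s)]$.

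Split $\beta$ at the first and the last parameter that is not bent, if there are any. This bounds the Hausdorff distance between $\gamma_x$ and $\gamma_y$ by $C(e^{3M_\eta}\varepsilon+\sqrt\eta)$. Let $\varepsilon\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $z,z'$ lie in the intersection. Let $c,c'$ be unit-speed broken geodesics from $p$ to $x$ through $z$ and $z'$, of length at most $L+2\varepsilon$. Fix $h\in(0,1)$, and put $s=\min\{L,D_*-h\}$, $y=c(s)$, and $y'=c'(s)$. After time $s$, both curves have length at most $h+3\varepsilon$. By Lemmas~\ref{lem:short} and \ref{lem:uniform}, both $z$ and $z'$ are within distance
\[
\Delta=h+3\varepsilon+C_{D_*-h}\sqrt{2\varepsilon}+\omega_1(2h+6\varepsilon)
\]
of $\gamma_y$. Since $|f(z)-f(z')|\leq2\varepsilon$ and $f$ is the arclength parameter on $\gamma_y$, we get $d(z,z')\leq4\Delta+2\varepsilon$. Let $\varepsilon\to0$ and then $h\to0$.
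\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The smooth approximation}
We may assume $0\in\Omega$. Consider the pairs $i=(F_i,\varepsilon_i)$, where $F_i\subset E$ is a linear subspace with $2\leq\dim F_i<\infty$ and $\varepsilon_i>0$. They form a directed set under enlarging $F_i$ and decreasing $\varepsilon_i$. Limits in $i$ refer to this net; note that each point of $E$ eventually lies in $F_i$.

Let $Z_i$ be a centred isotropic Gaussian vector in $F_i$ with $\mathbb E|Z_i|^2=\varepsilon_i^2$, and define
\[
\sigma_i(x)=\bigl(\mathbb E\,\delta(x+Z_i)^2\bigr)^{1/2},\qquad x\in F_i .
\]
This function is smooth and positive. By Minkowski's inequality, it is $1$-Lipschitz and $|\sigma_i-\delta|\leq\varepsilon_i$. Also, $\sigma_i^2-|x|^2-\varepsilon_i^2$ is an average of translates of $\delta^2-|x|^2$. So $\sigma_i$ is admissible. Let $d_i$ be its distance.

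\begin{lemma}\label{lem:approx}
Let $x\in\Omega$ and $R>0$. Eventually, every curve in $F_i$ that starts at $x$ and has $d_i$-length at most $R$ lies in $\Omega$, and $\sigma_i/\delta\to1$ uniformly on these curves. Moreover, $d_i(x,y)\to k(x,y)$ for every $y\in\Omega$.
\end{lemma}

\begin{proof}
On such a curve, $\sigma_i\geq e^{-R}\sigma_i(x)$ by \eqref{eq:basic}. Since $|\sigma_i-\delta|\leq\varepsilon_i$ and $\Omega=\{\delta>0\}$, the first claim follows. It implies $\liminf d_i(x,y)\geq k(x,y)$. Conversely, $k(x,y)$ is the infimum of the lengths of polygons, and each polygon eventually lies in $F_i$.
\end{proof}

\subsection{The main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $L=k(x,y)\leq D_*$. For $0\leq t\leq L$, put
\[
A_\varepsilon(t)=\overline B_k(x,t+\varepsilon)\cap\overline B_k(y,L-t+\varepsilon).
\]
By Lemma~\ref{lem:approx}, any two points of $A_\varepsilon(t)$ eventually lie in a set as in Proposition~\ref{prop:stability} for $d_i$, with $2\varepsilon$ in place of $\varepsilon$. Thus $A_\varepsilon(t)$ has diameter at most $\omega(2\varepsilon)$.

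A unit-speed curve from $x$ to $y$ of length at most $L+\varepsilon$ lies in $A_\varepsilon(t)$ at time $t$. Hence every minimizing sequence of such curves is uniformly Cauchy on $[0,L]$. By completeness, it converges to a geodesic, and this geodesic is unique. Geodesics whose endpoints are close to $x$ and $y$ also pass through $A_\varepsilon(t)$ at the proportional time, which gives continuity.

Let $c$ be this geodesic, and let $c_i$ be a minimizing $d_i$-geodesic from $x$ to $y$, both parametrized on $[0,L]$ with constant speed. By Lemma~\ref{lem:approx}, eventually $c_i(t)\in A_\varepsilon(t)$. With \eqref{eq:basic}, this gives
\begin{equation}\label{eq:convergence}
d_i(c_i(t),c(t))\to0\quad\text{for every }t .
\end{equation}

(2) The claim is local, so let $c$ be a short geodesic, with $c_i$ as above. The functions $\varphi_i=d_i(p,c_i(\cdot))$ are eventually equi-Lipschitz, so they converge uniformly to $\varphi$ by \eqref{eq:convergence}. The speeds $v_i$ of $c_i$ tend to $1$, and \eqref{eq:hess} gives
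\[
\varphi_i''\geq m(\varphi_i)\bigl(v_i^2-(\varphi_i')^2\bigr).
\]
Choose a sequence of indices along which $\varphi_i\to\varphi$ uniformly and $v_i\to1$. The $\varphi_i''$ are uniformly bounded below, so $\varphi_i'\to\varphi'$ almost everywhere. Dominated convergence yields \eqref{eq:main}.

(3) The sides of a triangle with perimeter less than $2D_2$ are shorter than $D_*$. By \eqref{eq:convergence} and Lemma~\ref{lem:approx}, distances between its points are limits of the corresponding distances in $d_i$-triangles. These satisfy the $\CAT(2)$ inequality by Theorem~\ref{thm:smooth}.
\end{proof}

\section{Consequences of Theorem~\ref{thm:main}}\label{sec:consequences}

Throughout this section, $f=k(p,\cdot)$ and $f_i=d_i(p,\cdot)$.

\subsection{Conjectures of V\"ais\"al\"a}
\begin{proof}[Proof of Theorem~\ref{thm:conjectures}]
Uniqueness is part of Theorem~\ref{thm:main}.

\emph{Local geodesics.} Let $c\colon[0,L]\to\Omega$ be a unit-speed local geodesic with $c(0)=p$ and $L\leq D_*$. Let $t_0>0$ be the largest $t$ with $f(c(t))=t$, and suppose $t_0<L$. Near $t_0$, \eqref{eq:main} shows that $\psi=1-(f\circ c)'\geq0$ satisfies $\psi'\leq M\psi$ for some $M$. So $e^{-Mt}\psi$ is nonincreasing. It vanishes before $t_0$, hence also slightly after $t_0$. This contradicts the choice of $t_0$.

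\emph{Quasihyperbolic convexity.} Let $\rho=\max\{f(x),f(y)\}<\mu$. Let $x_s,y_s$, $0\leq s\leq1$, run along the geodesics from $p$ to $x$ and to $y$. Since $2\rho<D_*$, the geodesic $c_s$ from $x_s$ to $y_s$ depends continuously on $s$. So does $M(s)=\max f\circ c_s$, and $M(0)=0$. By \eqref{eq:main}, $f\circ c_s$ is convex on every interval where its values lie in $(0,\mu)$. Hence $M(s)\notin(\rho,\mu)$ for all $s$, and so $M(1)\leq\rho$.

\emph{Prolongation.} If $\dim E<\infty$, take $F_i=E$. Given a geodesic $c$ shorter than $D_*$, extend its approximations $c_i$ to length $D_*$. The extensions are minimizing by Theorem~\ref{thm:smooth}. By \eqref{eq:basic}, the Arzel\`a--Ascoli theorem, and Lemma~\ref{lem:approx}, a subsequence converges to a quasihyperbolic geodesic of length $D_*$. It extends $c$ by \eqref{eq:convergence}.
\end{proof}

\subsection{Quasihyperbolic spheres}
\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
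We work in a small norm ball around a point of $\{0<f<D_*\}$. Constants may depend on this ball. Eventually, the values of $f_i$ on it lie in a fixed compact subinterval of $(0,D_*)$.

For an admissible density and a unit vector $X$, the conformal change of the connection gives
\begin{equation}\label{eq:euchess}
\begin{split}
\sigma_i^2\Hess f_i(X,X)={}&\sigma_i^2\Hess_{g_i}f_i(X,X)\\
&-2\langle\nabla\sigma_i,X\rangle\langle T,X\rangle+w .
\end{split}
\end{equation}
Here $T=\sigma_i\nabla f_i$ and $w=\langle\nabla\sigma_i,T\rangle$. By \eqref{eq:hess}, $\Hess f_i$ is uniformly bounded below. Hence $\Phi=f+C|x|^2$ is convex on the ball for some $C$.

Next, let $x$ lie in the ball, let $h$ be a small vector, and put $\tau=|h|^{1/2}$. On the last time interval of length $\tau$, replace the unit-speed geodesic $c$ from $p$ to $x$ by $c\pm\chi h$, where $\chi$ increases linearly from $0$ to $1$. This changes $1/\delta$ by a factor of at most $1+C|h|$. Apply the inequality $|a+b|+|a-b|\leq2|a|+|b|^2/|a|$ with $a=c'$ and $b=h/\tau$. We obtain
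\[
f(x+h)+f(x-h)-2f(x)\leq C\bigl(\tau|h|+|h|^2/\tau\bigr)=2C|h|^{3/2}.
\]
Therefore every subgradient $\zeta_x$ of $\Phi$ at $x$ satisfies
\[
0\leq\Phi(x+h)-\Phi(x)-\langle\zeta_x,h\rangle\leq C|h|^{3/2},
\]
and $\Phi$ is Fr\'echet differentiable. For nearby $x,y$ and $|h|=|x-y|$, it follows that
\[
\langle\zeta_y-\zeta_x,h\rangle\leq\Phi(y+h)-\Phi(y)-\langle\zeta_x,h\rangle\leq C(2|h|)^{3/2}.
\]
Thus $f\in\mathcal C^{1,\frac12}_{\mathrm{loc}}$ on $\{0<f<D_*\}$.

Integrating \eqref{eq:radial} along short radial segments and passing to the limit, we get $\langle\nabla f(x),x-p\rangle>0$ on this set. Let $\tilde f=\min\{f,D_*\}$ on $\Omega$ and $\tilde f=D_*$ elsewhere. By \eqref{eq:basic}, $\tilde f$ is continuous on $E$ and equals $D_*$ outside a bounded set. Along each ray from $p$, it therefore increases strictly from $0$ to $D_*$ and then stays constant. So $\Psi$ is bijective. Its differential is invertible, and the inverse function theorem completes the proof.
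\end{proof}

\subsection{Euclidean convexity}
\begin{lemma}\label{lem:nomax}
Suppose that $0<f(x)<1$, or that $f(x)=1$ and $\delta(x)>\delta(p)/e$. Then $x$ is not a local maximum point of $f$ on any line.
\end{lemma}

\begin{proof}
For $y\in F_i$ near $x$, let $r=f_i(y)$, and let $w,V$ belong to the $d_i$-geodesic from $p$ to $y$. We claim that eventually $V'(r)/V(r)\geq\theta$ for all such $y$, with a fixed $\theta\in(0,1]$. If $f(x)<1$, this follows from the first part of Lemma~\ref{lem:ode}(3). In the other case, $r$ is close to $1$, and
\[
\int_0^r(1+w)\,dt=r+\log\frac{\sigma_i(y)}{\sigma_i(p)}
\]
is close to $1+\log(\delta(x)/\delta(p))>0$. Since $0\leq1+w\leq2$, the second part of Lemma~\ref{lem:ode}(3) bounds $V'(1)$ away from zero. The claim follows because $V$ and $V''$ are bounded.

Let $X$ be a unit vector and $b=\langle T,X\rangle$. By \eqref{eq:hessH} and \eqref{eq:euchess}, at $y$ we have
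\[
\sigma_i^2\Hess f_i(X,X)\geq(\theta-w)(1-b^2)-2|b|+w\geq\theta-4|b| .
\]
We pass to the limit as in the proof of Theorem~\ref{thm:main}(2). Near $s=0$, the $\mathcal C^1$ function $\varphi(s)=f(x+sX)$ then satisfies
\[
\varphi''\geq\theta\delta^{-2}-4\delta^{-1}|\varphi'|
\]
in distributions. If $\varphi'(0)=0$, it is strictly convex near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
First let $r<1$, and let $x,y\in\overline B_k(p,r)$ be distinct. For $0\leq s\leq1$, let $M(s)$ be the maximum of $\tilde f$ on the segment $p+s([x,y]-p)$. At its endpoints, $\tilde f\leq r$ by radial monotonicity. So Lemma~\ref{lem:nomax} gives $M(s)\notin(r,1)$. As $M$ is continuous and $M(0)=0$, we get $M(1)\leq r$. The lemma then shows that $f<r$ at the interior points of $[x,y]$.

It follows that the open ball $B_k(p,1)$ is convex. If its closure were not strictly convex, we would have $f=1$ on a nondegenerate segment. By Lemma~\ref{lem:nomax} and \eqref{eq:basic}, each interior point $z$ of this segment satisfies $\delta(z)=\delta(p)/e$. Hence
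\[
\delta(p)-\delta(z)\leq|z-p|\leq(e-1)\delta(z)=\delta(p)-\delta(z).
\]
So $|z-p|$ is constant on the segment, which is impossible in a Hilbert space.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sharpness of the constants}
Let $e_1,e_2,e_3$ be orthonormal and $\Omega_0=E\setminus\{-e_1,e_1\}$. Suppose that a closed subspace $P$ contains $e_1$ or is orthogonal to it. Then the reflection in $P$ preserves $\Omega_0$. By uniqueness, a geodesic of length at most $D_*$ with endpoints in $P$ lies in $P$. This symmetry argument is taken from \cite[Section~7.1]{IP}.

In particular, the unit-speed curve $c(t)=(\sinh t)\,e_2$ is minimizing on intervals of length $D_*$. Along it, $\delta=\cosh t$.

\begin{lemma}\label{lem:noprolong}
The geodesic $c|_{[-\lambda,\lambda]}$ is not an initial part of a longer geodesic.
\end{lemma}

\begin{proof}
Suppose that $\gamma\colon[-\lambda,\lambda+\eta]\to\Omega_0$ is a unit-speed geodesic extending it, with $0<\eta\leq\lambda$. Since $\gamma(0)=0$, the part $\gamma|_{[0,\lambda+\eta]}$ lies in $\spn(e_1,\gamma(\lambda+\eta))$. This subspace contains $c(\lambda)$, so $\gamma$ lies in $\spn(e_1,e_2)$.

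Let $U$ be a Lipschitz function vanishing at both endpoints. Writing $\delta=\delta(\gamma(t))$, the curve $\gamma+\varepsilon Ue_3$ has length
\[
\int\Bigl(\frac{\delta^2+\varepsilon^2(U')^2}{\delta^2+\varepsilon^2U^2}\Bigr)^{1/2}dt .
\]
By minimality, $I(U)=\int((U')^2-U^2)\,\delta^{-2}\,dt\geq0$.

Let $U_0=\cosh t-t\sinh t$ on $[-\lambda,\lambda]$ and $U_0=0$ afterwards. It vanishes at $\pm\lambda$ and solves $(\delta^{-2}U')'+\delta^{-2}U=0$ on $[-\lambda,\lambda]$, so $I(U_0)=0$. Thus $U_0$ minimizes $I$ and solves this equation weakly on the whole interval. Then $\delta^{-2}U_0'$ must be continuous. But $U_0'$ jumps from $-\lambda\cosh\lambda$ to $0$ at $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:noprolong} rules out $c_P>D_*$ and $c_{LG}>D_*$. It also gives
\begin{equation}\label{eq:shortcut}
k_{\Omega_0}(c(-s),c(s))<2s\quad\text{for }s>\lambda .
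\end{equation}
Write $x=x_1e_1+x_2e_2+x^\perp$ with $x^\perp\perp e_1,e_2$. The map $x\mapsto x_1e_1+x_2e_2+|x^\perp|e_3$ is $1$-Lipschitz and preserves $\delta$. Hence $c(-s)$ and $c(s)$ are joined by a geodesic of $\Omega_0$ lying in $\spn(e_1,e_2,e_3)$. By \eqref{eq:shortcut}, it leaves the line $\R e_2$, so its reflection in that line is a second geodesic. This rules out $c_U>D_*$.

On $P=\spn(e_2,e_3)$, the function $\delta=(1+|x|^2)^{1/2}$ is admissible and defines the cigar. The cigar distance agrees with $k_{\Omega_0}$ on pairs at distance at most $D_*$. Let $p=c(t_0)$ and $\alpha=\tanh t_0$. The Gauss curvature at $c(t_0+t)$ is $2/\cosh^2(t_0+t)=2(1-w_\alpha(t)^2)$. By \eqref{eq:model}, $j_\alpha$ is the normal Jacobi field vanishing at $p$.

For $r<D_*$, let $\beta$ be the unit-speed geodesic of $P$ that crosses $c$ orthogonally at $\beta(0)=c(t_0+r)$. By Theorem~\ref{thm:smooth}, $\varphi=k_{\Omega_0}(p,\beta(\cdot))$ is smooth near $0$, and
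\[
\varphi(0)=r,\qquad\varphi'(0)=0,\qquad\varphi''(0)=j_\alpha'(r)/j_\alpha(r).
\]
Since $\alpha\in(-1,1)$ is arbitrary, $m$ is optimal.

Finally, choose $\alpha$ with $j_\alpha'(\mu)=0$. As $j_{\pm1}(t)=t$, we have $|\alpha|<1$, and so $j_\alpha''(\mu)<0$ by \eqref{eq:model}. For all $r$ slightly larger than $\mu$, we get $\varphi''(0)<0$. Then $B_{k_{\Omega_0}}(p,r)$ contains $\beta(\pm\varepsilon)$ for small $\varepsilon>0$, but not $\beta(0)$. This rules out $c_{QH}>\mu$.
\end{proof}

\begin{remark}\label{rem:spheres}
Let $E=\R^n$, $n\geq3$, and $f=k_{\Omega_0}(c(-\lambda),\cdot)$. If $f$ were $\mathcal C^1$ near $c(\lambda)$, Peano's theorem would give a solution of $x'=\delta^2\nabla f$ starting there. It would prolong $c|_{[-\lambda,\lambda]}$, contrary to Lemma~\ref{lem:noprolong}. So the radius in Theorem~\ref{thm:spheres} is optimal.

For the exponent, take the slab $\{|x_1|<1\}$ and $p=0$. By the Cauchy--Schwarz inequality, every curve satisfies
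\[
|x'|/\delta\geq x_2'+(\delta^{-2}-1)^{1/2}|x_1'|\geq x_2'+(2|x_1|)^{1/2}|x_1'| .
\]
Hence $f(re_2\pm he_1)\geq r+(2h)^{3/2}/3$, while $f(re_2)=r$. So $\nabla f$ is not H\"older continuous near $re_2$ with any exponent above $1/2$.
\end{remark}

\subsection{Infinite-dimensional examples}
\begin{proof}[Proof of Theorem~\ref{thm:infinite}(1)]
Let $P=\spn(e_1,e_2)$, and let $(u_l)$ be an orthonormal basis of $P^\perp$. Choose $\varepsilon_l\in(0,1/2]$ with $\inf_l\varepsilon_l=0$. The set $A=\bigcup_l[-\varepsilon_l,\varepsilon_l]\,u_l$ is closed, and
\[
\Omega=E\setminus\bigl((e_1+A)\cup(-e_1+A)\bigr)
\]
is a domain. We have $\delta_\Omega\leq\delta_{\Omega_0}$, with strict inequality outside $P$. On $P+\R u_l$, we also have $\delta_\Omega\geq\delta_{\Omega_0}-\varepsilon_l$.

Let $\lambda<s<\pi/2$, $x=c(-s)$, and $y=c(s)$. Rotate a three-dimensional $\Omega_0$-geodesic from $x$ to $y$ into $P+\R u_l$, and let $\varepsilon_l\to0$. This shows that $k_\Omega(x,y)=k_{\Omega_0}(x,y)<2s$.

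An $\Omega$-geodesic from $x$ to $y$ would therefore satisfy $\delta_\Omega=\delta_{\Omega_0}$ at all its points, and so lie in $P$. It would be a geodesic of the planar domain $P\setminus\{\pm e_1\}$ of length less than $\pi$. Such planar geodesics are unique \cite{Lu,He}. By symmetry, it would be the segment $[x,y]$, which has length $2s$. This is a contradiction. Finally, $D_*<k_\Omega(x,y)<2s$ by Theorem~\ref{thm:main}, and $s$ can be arbitrarily close to $\lambda$.
\end{proof}

The last example is inspired by Godunov's counterexample \cite{Go} to Peano's theorem in Hilbert space.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(2)]
Let $(e_n)_{n\geq1}$ be orthonormal. Put $x_n=\langle x,e_n\rangle$ and $x_+=\sum_n\max\{x_n,0\}e_n$. The function $|x_+|$ is convex and $1$-Lipschitz, so
\[
\Omega=\{x\in E\colon|x_+|<1\}
\]
is a convex domain with $\delta\geq1-|x_+|$. Equality holds in $\Omega$: move in the direction $x_+$ if $x_+\neq0$, and in the direction $e_n$ with $n\to\infty$ otherwise.

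Let $v_n=an^{-4}$, where $a>0$ is chosen so that $\sum v_n^2=1$. For $\varepsilon>0$, put
\[
x(\tau)=\sum_nv_n(\tau-1/n)\,e_n,\qquad-\varepsilon\leq\tau\leq0 .
\]
On this segment, $\delta$ takes its maximal value $1$. So the segment is a geodesic of length $\varepsilon$.

Suppose that it extends to a geodesic $x\colon[-\varepsilon,\tau_0]\to\Omega$ with $\tau_0>0$, parametrized by $|x'|=1/\delta(x)$. We may assume $\delta^3\geq1/2$ along it. By the inequality of arithmetic and geometric means, $x$ minimizes $\int(|x'|^2+\delta(x)^{-2})\,d\tau$ among Lipschitz curves on this interval with the same endpoints.

Decreasing a coordinate $x_n$ does not decrease $\delta$, so each $x_n(\tau)$ is convex. Changing a negative coordinate slightly does not change $\delta$, so $x_n(\tau)$ is affine where it is negative. Hence $x_n=v_n(\tau-1/n)$ for $\tau\leq1/n$, and $x_n>0$ for $\tau>1/n$. In particular, $z=x_+$ is nonzero for all $\tau>0$. There the Euler--Lagrange equation holds:
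\[
x''=\frac{z}{|z|\,\delta^3}.
\]

The function $Y=|z|^2$ is nondecreasing, and $Y'=2\langle z,x'\rangle$ is Lipschitz with $Y(0)=Y'(0)=0$. Almost everywhere,
\[
Y''=2|z'|^2+2\langle z,x''\rangle\geq2\sqrt Y .
\]
Thus $(Y')^2\geq\frac83Y^{3/2}$. Since $Y>0$ for $\tau>0$, integration gives $|z|\geq\tau^2/6$.

Consequently, $x_n''\leq12x_n/\tau^2$ for $\tau>1/n$, with $x_n(1/n)=0$ and $x_n'(1/n)=v_n$. The function $v_nn^3\tau^4$ solves the corresponding equation with larger initial data. So $0\leq z_n\leq a\tau^4/n$ for all $n$ and all $\tau\in(0,\tau_0)$. Then $|z|\leq C\tau^4$, which contradicts $|z|\geq\tau^2/6$ for small $\tau$.
\end{proof}

\end{document}
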